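\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bp}{\mathbf{p}}

\begin{document}
\title{Self-bound supersolid ground states of a Bose condensate\\
at arbitrarily weak laser intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive, without any ansatz, the weak-intensity limit of the
three-dimensional Gross-Pitaevskii ground state of an untrapped condensate
with laser-induced dipole-dipole forces. For every polarization it is a
single pencil aligned with the beam. Above a sharp threshold in
(atom number)$\times$(intensity)$^2$, every ground state has a
half-wavelength density modulation together with a nonzero superfluid
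fraction, although the pencil is many wavelengths wide.
\end{abstract}
\maketitle

A supersolid is a superfluid whose own interatomic forces make its density
periodic. Such forces can be induced by off-resonant light, and their
compression of a homogeneously illuminated gas has been observed
\cite{maiwoger}. Giovanazzi, O'Dell and Kurizki \cite{gok} predicted that
they bind a Bose-Einstein condensate (BEC) into a pencil, which may acquire
a modulation of period $\lambda_L/2$, where $\lambda_L$ is the laser
wavelength. Their trial functions assume an axis along the beam and a
Gaussian cross section. Later three-dimensional simulations of a trapped
BEC found modulation only for widths up to about $\lambda_L/2$, and left
open whether such tight confinement is necessary \cite{kalinski}.
Light-induced crystals have since been predicted in one-dimensional models
\cite{ostermann} and, in self-bound form, in two dimensions with mirror
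feedback \cite{zhang}. Rigorous symmetry breaking is known for infinite
condensates with short-range forces \cite{lewin}. None of these works
determines the ground state for the retarded $1/r$ force in free space.

Here we show that at weak intensity this problem can be treated with
\emph{no assumption} on shape, orientation or period. We prove that the
ground state is one pencil along the beam, obtain its exact limiting energy
functional, and prove that it undergoes a \emph{sharp transition} to a
supersolid. Neither a trap nor sub-wavelength confinement is needed. The
size of the pencil, and the parameter that controls the modulation, scale
as estimated in Ref.~\cite{gok}.

We consider $N$ atoms of mass $m_a$, polarizability $\alpha_0$ and
scattering length $a>0$. The light has wavevector $q\hat z$ and any complex
unit polarization $\mathbf e\perp\hat z$. As in Ref.~\cite{gok}, the
intensity $I$ is normalized to
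$8\pi\hbar^2c\epsilon_0^2a/m_a\alpha_0^2$, and $\eta=Na/\lambda_L$,
$E_R=\hbar^2q^2/2m_a$. Lengths are in units of $1/q$, and $n=|\psi|^2$ has
unit integral, which we call its mass. The mean-field energy is
$8\pi^2\eta I^2NE_R\,\cE$, where
\be
\cE[\psi]=t_I\!\int|\nabla\psi|^2+\frac{\|n\|_2^2}{I^2}-\frac{W[n]}{I},
\quad t_I=\frac1{8\pi^2\eta I^2}.
\label{energy}
\ee
With $f=ne^{iz}$, the dipole-dipole interaction \cite{thiru} reads
\be
W[n]={\rm p.v.}\!\int\!\frac{d^3p}{(2\pi)^3}|\hat f(\bp)|^2
\left[\frac{2(1-|\mathbf e\cdot\bp|^2)}{p^2-1}+\frac23\right].
\label{W}
\ee
For circular polarization this is the Fourier form of Eq.~(1) of
Ref.~\cite{gok}. A ground state is a minimizer of (\ref{energy}) in
$H^1(\mathbb R^3)$ at unit mass. We write $\cE_{\min}$ for the infimum and
study any sequence of parameters with
\be
I\to0,\qquad \eta I\to\infty,\qquad \eta I^2\to\sigma\in[0,\infty].
\label{limit}
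\ee
Then $It_I\to0$ and $t_I\to t=1/8\pi^2\sigma$. The Thomas-Fermi (TF) limit
is $\sigma=\infty$.

The limiting density is a function $m(y,\theta)\ge0$ of a slow position
$y=(X,Z)\in\mathbb R^2\times\mathbb R$ and of a $2\pi$-periodic lattice
phase $\theta$. Let $\av{\cdot}$ be the average over $\theta$, let
$m_j=\av{me^{-ij\theta}}$, and let $\|m\|_2^2=\int\av{m^2}dy$. Define
\begin{align}
\cF_t[m]&=tT[m]+\|m\|_2^2-Q[m_0]-Q[m_1],\label{F}\\
T[m]&=4\int\av{(\partial_\theta\sqrt m)^2}\,dy,\nonumber\\
Q[u]&={\rm p.v.}\!\int\frac{d^2\xi\,d\zeta}{(2\pi)^3}\,
\frac{|\hat u(\xi,\zeta)|^2}{\zeta+\xi^2/2},\nonumber
\end{align}
with the convention $0\cdot\infty=0$. The terms $Q[m_0]$ and $Q[m_1]$
describe forward and backward scattering. Let $\epsilon(t)$ be the infimum
of $\cF_t$ at mass $\int m_0=1$. Thus $\epsilon(\infty)$ is the lowest
energy of an unmodulated profile. We compare $m$ with the true density
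$n(\boldsymbol\rho,z)$ by cutting the latter into half-wavelength cells,
\[
m^I(y,\theta)=I^{-2}\,n\Big(\frac X{\sqrt I},\,
\pi\Big\lfloor\frac Z{\pi I}\Big\rfloor+\frac\theta2\Big),
\quad 0\le\theta<2\pi .
\]
Following Leggett \cite{leggett}, we measure superfluidity by the cost of a
phase twist imposed across every cell:
\be
f_s=\inf\Big\{\int n|\nabla\phi|^2:\ \phi=z
\text{ on the planes }z\in\pi\mathbb Z\Big\},
\label{fs}
\ee
where $\phi$ is real and Lipschitz. Our results in the limit (\ref{limit})
are the following.

(a) Far enough along the sequence a self-bound ground state exists, and
$\cE_{\min}\to\epsilon(t)<0$.

(b) Every sequence of ground states has a subsequence along which, after
translations, $m^I\to m$ in $L^1$ and $L^2$, where $m$ minimizes $\cF_t$.

(c) There is a number $\sigma_c$, independent of the polarization, with
\be
16/9\le\sigma_c<25,
\label{sigmac}
\ee
such that every minimizer is independent of $\theta$ if $\sigma<\sigma_c$,
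and every minimizer has $m_1\ne0$ if $\sigma>\sigma_c$. For $\sigma>25$,
\be
\|m_1\|_1\ge0.21\,(1-25/\sigma)^{1/2}.
\label{bragg}
\ee

(d) If $\sigma<\infty$, then $f_s\to\int\av{1/m}^{-1}dy$ along that
subsequence. This limit equals $1$ for $\sigma<\sigma_c$. It lies
\emph{strictly between $0$ and $1$} for $\sigma_c<\sigma<\infty$.

The proof uses Lions' concentration-compactness method \cite{lions}. We
borrow the use of bilinear estimates, and the picture of concentration at
two antipodal points of the photon sphere, from work on the Stein-Tomas
inequality \cite{fls}. Below, $C$ denotes constants independent of $I$.

We begin by regularizing the pole in (\ref{W}). Put
$\beta(\omega)=1-|\mathbf e\cdot\omega|^2\in[0,1]$ for unit vectors
$\omega$, and $\varphi_\delta(\tau)=\tau/(\tau^2+\delta^2)$. Let $M$ be the
Fourier multiplier $\beta(\bp/p)\,\varphi_\delta((p-1)/I)$, where
$0<\delta\le1/I$. Then the operator in (\ref{W}) equals
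\be
I^{-1}M+B_1+B_2,
\label{split}
\ee
where the kernel of $B_1$ is bounded by $C\delta I$ and
$\|B_2\|_{L^2\to L^2}\le C$.

To see this, replace the bracket in (\ref{W}) by $b(\bp)/(p^2-1)$, with
$b\in C_c^\infty$ equal to $2(1-|\mathbf e\cdot\bp|^2)$ near $p=1$. The
error is a bounded multiplier. Next replace $1/(p^2-1)$ by
${\rm Re}\,[p^2-(1+i\delta I)^2]^{-1}$. This multiplies the kernel
$\cos r/4\pi r$ by $e^{-\delta Ir}$, a change of at most $\delta I/4\pi$,
and $b$ acts by convolution with an integrable function. By partial
fractions, the resulting multiplier differs from $I^{-1}M$ by a uniformly
bounded one.

Given an axis $\omega$, write $s=\omega\cdot\br$ and rescale:
\[
y=(\sqrt I\,\br_\perp,\,Is),\qquad \nu(y)=n/I^2,\qquad F=\nu e^{iz}.
\]
With norms and scalar products $(\cdot,\cdot)$ taken in $y$, we have
$\|\nu\|_1=\int n$ and $\|\nu\|_2=\|n\|_2/I$, and (\ref{split}) gives
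\be
W[n]/I=(F,MF)+O(\delta\|\nu\|_1^2+I\|\nu\|_2^2).
\label{reg}
\ee
Since $|M|\le1/2\delta$, the choice $\delta=1$ shows that, for small $I$
and mass at most one,
\be
\cE[\psi]\ge t_I\int|\nabla\psi|^2+\tfrac13\|\nu\|_2^2-C.
\label{coercive}
\ee
The kinetic energy is linear in the mass and the other terms are
quadratic. At mass $\alpha\le1$ we therefore have
\be
\cE[\psi]\ge\alpha^2\cE_{\min},\qquad \cF_t[m]\ge\alpha^2\epsilon(t).
\label{mass}
\ee

These bounds give a ground state whenever $I$ is small and
$\cE_{\min}<0$. A minimizing sequence $\psi_j$ is bounded in $H^1$ by
(\ref{coercive}). It cannot tend to zero in $L^4$, by (\ref{reg}) with
small $\delta$. After translations it therefore has a weak limit $\psi$ of
mass $\alpha>0$ \cite{lions}. Put $r_j=\psi_j-\psi$. By local compactness,
$\psi\bar r_j\to0$ in $L^1\cap L^2$ and $|r_j|^2\rightharpoonup0$ in $L^2$.
By (\ref{split}) with $\delta$ arbitrarily small, the interaction between
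$|\psi|^2$ and $|r_j|^2$ tends to zero. Hence
$\cE[\psi_j]=\cE[\psi]+\cE[r_j]+o(1)$, and (\ref{mass}) gives
$\cE_{\min}\ge[\alpha^2+(1-\alpha)^2]\cE_{\min}$. This forces $\alpha=1$,
and $\psi$ is a minimizer.

The orientation of the pencil will be decided by the size of $Q$. Let
$M_\pm$ be the multipliers $\varphi_\delta(\pm\zeta+\xi^2/2)$. The kernel
of $M_+$ is $e^{-\delta|Z|}e^{iX^2/2Z}/4\pi|Z|$, so
\be
|Q[u]-(u,M_+u)|\le\delta\|u\|_1^2/4\pi.
\label{Qreg}
\ee
This defines $Q$ on $L^1\cap L^2$. Note also that
$(u,M_-u)=(\bar u,M_+\bar u)$. We claim that
\be
|Q[u]|\le A\|u\|_{4/3}^2\le A\|u\|_1\|u\|_2,\quad
A=\frac3{2\sqrt2\,\pi}.
\label{A}
\ee

Such inequalities follow from Stein's interpolation theorem \cite{stein};
what we need is the constant. Consider the analytic family of multipliers
\[
\frac{2-w}{2+w}\,\frac{{\rm sgn}\,\tau}{|\tau|^{w}},\qquad
\tau=\zeta+\xi^2/2,\quad 0\le{\rm Re}\,w\le2 .
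\]
On ${\rm Re}\,w=0$ their norm on $L^2$ is one. Their kernels are
\[
\frac{2-w}{2+w}\;
\frac{|Z|^{w-2}\,e^{iX^2/2Z}}{4\pi\,\Gamma(w)\sin(\pi w/2)} .
\]
For $w=2+iv$ and $x=\pi v/2$, the inequality $x\coth x\le1+x^2/3$ gives
\[
|\Gamma(w)\sin(\pi w/2)|^2=(1+v^2)\,x\tanh x\ge x^2 .
\]
The first factor is at most $|v|/4$ in modulus. The $L^1\to L^\infty$ norm
on this line is therefore at most $1/8\pi^2$. Interpolation bounds the
$L^{4/3}\to L^4$ norm at $w=1$ by $(8\pi^2)^{-1/2}$. There the multiplier
is $1/3\tau$, which proves (\ref{A}).

For a pencil along the beam, the forward wave couples to the mean density
itself. A \emph{tilted} pencil must instead carry two independent gratings,
one for each wave travelling along its axis. It will be described by a
profile $m(y,\theta_1,\theta_2)\ge0$, with harmonics $m_{jl}$ and mass
$\alpha$. At each $y$,
\be
S^2\equiv|m_{10}|^2+|m_{01}|^2\le\frac3{4\sqrt2}\,\av m\av{m^2}^{1/2}.
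\label{two}
\ee
Indeed, $S=\av{mV}$ for some
$V=c_1\cos(\theta_1-\gamma_1)+c_2\cos(\theta_2-\gamma_2)$ with
$c_1^2+c_2^2=1$. Two applications of the Cauchy-Schwarz inequality give
\[
S^2\le\av m\av{mV_+^2}\le\av m\av{m^2}^{1/2}\av{V_+^4}^{1/2},
\]
and $2\av{V_+^4}=\av{V^4}=\frac38+\frac34c_1^2c_2^2\le\frac9{16}$.

Now combine (\ref{A}), the reverse Minkowski inequality for the exponent
$2/3$, (\ref{two}) and H\"older's inequality:
\[
|Q[m_{10}]|+|Q[m_{01}]|\le A\|S^2\|_{2/3}
\le\frac9{16\pi}\,\alpha\|m\|_2 .
\]
Completing the square, we obtain
\be
\|m\|_2^2-|Q[m_{10}]|-|Q[m_{01}]|\ge-0.00802\,\alpha^2,
\label{tilt}
\ee
because $(9/32\pi)^2<0.00802$.

An aligned pencil does better even without modulation. The dilation
$u_\lambda=\lambda^2u(\sqrt\lambda X,\lambda Z)$ preserves the mass and
multiplies both $Q[u]$ and $\|u\|_2$ by $\lambda$. Hence
$\epsilon(\infty)\le-Q[u]^2/4\|u\|_2^2$ for any unit-mass $u\ge0$ with
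$Q[u]>0$. Take $u\propto\exp(-X^2/w_r^2-Z^2/w_z^2)$ and put
$v=w_r^4/2w_z^2$. Gaussian integration gives
\[
\|u\|_2^2=\frac{(2\pi)^{-3/2}}{w_r^2w_z},\qquad
Q[u]=\frac{e^vE_1(v)}{4\pi\sqrt{2\pi}\,w_z},
\]
where $E_1$ is the exponential integral. At $v=0.01$ we have $E_1(v)>4.0379$,
so
\be
\epsilon(t)\le\epsilon(\infty)\le
-\frac{\sqrt{2v}\,[e^vE_1(v)]^2}{16(2\pi)^{3/2}}<-0.00933 .
\label{gauss}
\ee
The gap between (\ref{tilt}) and (\ref{gauss}) will select the beam axis.

We next show that \emph{binding requires a pencil}. Call a cylinder of
radius $I^{-1/2}$ and length $I^{-1}$, in any position and direction, a
tube. Let $\mu$ be the supremum of the mass of $n$ in a tube. We claim that
\be
\|\nu\|_2\le C\ \text{ and }\ \mu\to0
\quad\Longrightarrow\quad W[n]/I\to0 .
\label{vanish}
\ee

For a function $g$ on a sphere of radius near one, let
$\check g(\br)=\int g(\bp)e^{i\bp\cdot\br}dS$. We use two known theorems.
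The Stein-Tomas inequality \cite{tomas} is $\|\check g\|_4\le C\|g\|_2$.
The second is Tao's bilinear theorem in its rescaled form \cite{tao,fls}.
Suppose that $g$ and $g'$ are supported in pieces of a small fixed cap
whose diameters and mutual distance are comparable to $d$. Then
\be
\|\check g\,\check g'\|_{k}\le Cd^{\,2-4/k}\|g\|_2\|g'\|_2,
\quad 5/3<k\le2 .
\label{bilinear}
\ee

Momenta with $|p-1|>\Lambda I$ contribute at most $C/\Lambda$ to $(F,MF)$.
By (\ref{reg}), it is thus enough to prove $\int|\hat f|^2dS=o(I)$,
uniformly over spheres of radius near one. By duality it suffices to show
$\int n|\check g|=o(\sqrt I)$ uniformly for $\|g\|_2=1$, and we may assume
that $g$ is supported in a small fixed cap.

The part of $n$ on the set $\{n>LI^2\}$ has mass at most $C/L$. Its
$L^{4/3}$ norm is therefore at most $C\sqrt{I/L}$, and by Stein-Tomas so is
its contribution. For the remaining part $n'$ we use
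$(\int n'|\check g|)^2\le\int n'|\check g|^2$. Divide the cap dyadically
into squares $\kappa$, down to side $d_0\simeq K\sqrt I$. Then
$|\check g|^2$ is a sum of products
$\check g_\kappa\overline{\check g_{\kappa'}}$ of two kinds. Either the
squares have a common side $d\ge d_0$ and do not touch while their parents
do, or they have side $d_0$ and touch or coincide. Each square has boundedly
many partners.

For the first kind, use (\ref{bilinear}) with $k=9/5$, together with
$\|n'\|_{9/4}\le(LI^2)^{5/9}$. Summing over pairs and over dyadic $d$ bounds
their contribution by $CL^{5/9}K^{-2/9}I$.

The second kind contributes at most
$C\sum_\kappa\int n'|\check g_\kappa|^2$. The spectrum of
$|\check g_\kappa|^2$ lies in a box of size
$CK\sqrt I\times CK\sqrt I\times CK^2I$ about the origin, with its short
side normal to $\kappa$. Hence
$|\check g_\kappa|^2=|\check g_\kappa|^2*P$, where
$P=I^2P_K(\sqrt I\br_\perp,Is)$ for an even Schwartz function $P_K$, with
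the axis along that normal. Covering space by tubes gives
$\|n'*|P|\|_\infty\le C_KI^2\mu$, while $\|n'*|P|\|_1\le C_K$. Therefore
\[
\int n'|\check g_\kappa|^2\le\|n'*|P|\|_2\,\|\check g_\kappa\|_4^2
\le C_KI\sqrt\mu\,\|g_\kappa\|_2^2 .
\]
Sum over $\kappa$ and let $I\to0$, $K\to\infty$ and $L\to\infty$, in this
order. This proves (\ref{vanish}).

Within a pencil only the two waves along its axis survive. Let the axes
converge to $\omega_\infty$ as $I\to0$, fix $\delta$, and let $1_R$ be the
indicator of $|y|\le R$. We claim that $M_\pm1_R$ is compact on $L^2$ and
that, in operator norm,
\be
\Big(M-\beta(\omega_\infty)\sum_\pm e^{\pm is}M_\pm e^{\mp is}\Big)1_R\to0 .
\label{parax}
\ee

Write $\bp=(\sqrt I\xi,I\zeta)$. Outside the shell $|p-1|\le\Lambda I$ we
have $|M|\le1/\Lambda$. Inside it, at fixed $\xi_2$ and $\zeta$, the
variable $\xi_1^2$ is confined to an interval of length $6\Lambda$. The
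admissible $\xi_1$ with $|\xi_1|>K/2$ thus have measure at most
$C\Lambda/K$. For $G$ supported in $|y|\le R$, apply the Cauchy-Schwarz
inequality in $X_1$ and Plancherel's theorem in the other variables, and
then exchange $\xi_1$ and $\xi_2$. The part of the shell with $|\xi|>K$ is
seen to carry at most a fraction $CR\Lambda/K$ of $\|G\|_2^2$.

The rest of the shell lies in the two boxes $|\xi|\le K$,
$|\zeta'|\le\Lambda+K^2$, where $\zeta'=\zeta\mp1/I$. On these boxes $M$
converges uniformly to
$\beta(\omega_\infty)\varphi_\delta(\pm\zeta'+\xi^2/2)$. The same two tail
estimates hold for $M_\pm$, and the box truncation of $M_\pm$ times $1_R$
is a Hilbert-Schmidt operator. Letting $K\to\infty$ and then
$\Lambda\to\infty$ proves the claim.

In particular, suppose that $Fe^{\mp is}\rightharpoonup u_\pm$ in $L^2$.
For bounded functions $\chi,\chi'$ of $y$, with $\chi$ of compact support,
\be
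(\chi'F,M\chi F)\to\beta(\omega_\infty)\sum_\pm
(\chi'u_\pm,M_\pm\chi u_\pm).
\label{forms}
\ee

We can now prove (a) and (b). For an upper bound take $\omega=\hat z$ and
$\psi=Iu(y,2z)$, with $u$ real, smooth and compactly supported, and
normalize it. Put $m=u^2$. Then $u_+=m_0$, $u_-=\bar m_1$ and
$\beta(\hat z)=1$. The kinetic term tends to $tT[m]$. For $t=\infty$ we take
$u$ independent of $\theta$ and use $It_I\to0$. By (\ref{reg}),
(\ref{Qreg}) and (\ref{forms}), $\cE[\psi]\to\cF_t[m]$. Such functions $u$
are dense in $L^2\cap L^4$, also with $\partial_\theta u$ controlled in
$L^2$, and $Q$ is continuous by (\ref{A}). Hence
\be
\limsup\cE_{\min}\le\epsilon(t)<0,
\label{upper}
\ee
and ground states exist far enough along the sequence.

Take any sequence of ground states, and pass to subsequences as needed, so
that $\cE_{\min}\to\epsilon_*\le\epsilon(t)$. By (\ref{coercive}),
$\|\nu\|_2$ and $t_I\int|\nabla\psi|^2$ are bounded. Since
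$W/I\ge-\cE_{\min}$, Eq.~(\ref{vanish}) provides a tube whose mass stays
away from zero. Center it at the origin, and let $\vartheta\le\pi/2$ be the
angle between its axis and $\hat z$. There are two cases.

In the \emph{aligned} case $\vartheta/\sqrt I$ is bounded. The tube is then
covered by boundedly many tubes along $\hat z$, so we may take
$\omega=\hat z$. We use the single phase $\theta=2z$.

In the \emph{tilted} case $\vartheta/\sqrt I\to\infty$. We use the phases
$\theta_1=s-z$ and $\theta_2=s+z$. Every nonzero integer combination
$j\theta_1+l\theta_2$ has a diverging gradient in $y$. If $j\ne l$, its $X$
component has size $|j-l|\sin\vartheta/\sqrt I$. If $j=l$, its $Z$
component is $2j/I$.

In either case $\nu$ has a two-scale limit $m\ge0$ \cite{twoscale}, whose
harmonics are the weak $L^2$ limits of $\nu$ times the corresponding
exponentials. The Riemann-Lebesgue lemma and Bessel's inequality give
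$\|m\|_2\le\liminf\|\nu\|_2$. The mass of $m$ is some $\alpha\in(0,1]$. The
pair $(u_+,\bar u_-)$ is $(m_0,m_1)$ in the aligned case and
$(m_{10},m_{01})$ in the tilted case.

In the aligned case we also retain the kinetic energy. For a real smooth
test function $\Phi(y,2z)$, expanding
$\int(\partial_z|\psi|+\Phi|\psi|)^2\ge0$ gives
$\int|\nabla\psi|^2\ge\int n(\partial_z\Phi-\Phi^2)$. Therefore
\be
\liminf\!\int|\nabla\psi|^2\ge
\sup_\Phi\!\int\av{m(2\partial_\theta\Phi-\Phi^2)}=T[m].
\label{kin}
\ee
In particular $T[m]=0$ if $t=\infty$.

Choose smooth functions of $y/R$ with $\chi_1^2+\chi_2^2=1$, where
$\chi_1=1$ for $|y|\le R$ and $\chi_1=0$ for $|y|\ge2R$. Splitting $\psi$
into $\chi_1\psi$ and $\chi_2\psi$ costs kinetic energy $O(It_I)\to0$, and
does not increase the contact energy. By (\ref{reg}),
\begin{multline*}
\cE[\psi]\ge\cE[\chi_1\psi]+\cE[\chi_2\psi]\\
-2\,{\rm Re}\,(\chi_2^2F,M\chi_1^2F)-C\delta-o(1).
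\end{multline*}
Let $I\to0$, $R\to\infty$ and $\delta\to0$, in this order. The mixed term
vanishes by (\ref{forms}). By (\ref{mass}), the second term contributes at
least $(1-\alpha)^2\epsilon_*$. To the first we apply (\ref{forms}) and
(\ref{Qreg}). In the aligned case, using also (\ref{kin}), it contributes
at least $\cF_t[m]\ge\alpha^2\epsilon(t)$. In the tilted case it
contributes strictly more than $\alpha^2\epsilon(t)$, by (\ref{tilt}) and
(\ref{gauss}).

Thus $\epsilon_*\ge[\alpha^2+(1-\alpha)^2]\epsilon_*$, which forces
$\alpha=1$. The tilted case would now give $\epsilon_*>\epsilon(t)$,
contradicting (\ref{upper}). So the pencil is aligned and
$\cF_t[m]=\epsilon_*=\epsilon(t)$. This proves (a), and shows that $\cF_t$
has a minimizer for every $t\in[0,\infty]$.

Since $\alpha=1$, the mass of $\chi_2^2\nu$ vanishes as $I\to0$ and then
$R\to\infty$. So does $W[\chi_2^2n]/I$, by (\ref{reg}) with $\delta$ fixed
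but arbitrarily large. Hence $W[n]/I\to Q[m_0]+Q[m_1]$. The kinetic and
contact energies are each lower semicontinuous and their sum converges to
$tT[m]+\|m\|_2^2$, so $\|\nu\|_2\to\|m\|_2$. The function $m^I$ has the same
norms as $\nu$ and converges weakly to $m$. It therefore converges in $L^2$
and, since no mass is lost, in $L^1$. This proves (b).

We turn to the \emph{transition}. The function $\epsilon(t)$ is
nondecreasing. Define $t_c=\inf\{t:\epsilon(t)=\epsilon(\infty)\}$ and
$\sigma_c=1/8\pi^2t_c$. If $t>t_c$, a minimizer with $T>0$ would give
$\epsilon(t')<\epsilon(\infty)$ for $t_c<t'<t$, which is impossible. All
minimizers are then unmodulated.

For any unit-mass profile, Parseval's identity and (\ref{A}) give
\begin{align}
\cF_t[m]&\ge\epsilon(\infty)+tT+2\|m_1\|_2^2-A\|m_1\|_1\|m_1\|_2\nonumber\\
&\ge\epsilon(\infty)+tT-\tfrac18A^2\|m_1\|_1^2 .
\label{lower}
\end{align}
For $t<t_c$, every minimizer must therefore have $m_1\ne0$.

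To bound $t_c$ from above, write $\sqrt m=\sum a_ke^{ik\theta}$. In each
term of $m_1=\sum a_{k+1}\bar a_k$ use
$2\lambda|a_ja_l|\le\lambda^2|a_j|^2+|a_l|^2$, with $j$ the index nearer to
zero. Each $l\ne0$ occurs once and each $j$ at most twice. Summing and
integrating, we find $2\lambda\|m_1\|_1\le2\lambda^2+T/4$ for all
$\lambda>0$, that is, $T\ge2\|m_1\|_1^2$. Now (\ref{lower}) gives
$t_c\le A^2/16$, or $\sigma_c\ge16/9$.

For the opposite bound let $u$ minimize $\cF_\infty$. Stationarity under
dilations gives $Q[u]=2\|u\|_2^2$ and $\epsilon(\infty)=-\|u\|_2^2$. Try
$m=u_\lambda h$ with $h=\frac23(1+\cos\theta)^2$. Here $\av h=1$,
$h_1=\frac23$, $\av{h^2}=\frac{35}{18}$ and $T=\frac43$. Optimizing over
$\lambda$, we get
\be
\epsilon(t)\le\frac43t+\frac{(1+h_1^2)^2}{\av{h^2}}\,\epsilon(\infty)
=\frac43t+\frac{338}{315}\,\epsilon(\infty).
\label{gain}
\ee
With (\ref{gauss}) this yields
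\[
\epsilon(\infty)-\epsilon(t)\ge6.81\times10^{-4}\,(1-24.8/\sigma).
\]
Hence $\sigma_c<25$. Inserting the same bound in (\ref{lower}) gives
(\ref{bragg}) and completes the proof of (c).

It remains to show that the crystal is \emph{superfluid}. Let
$0<t<\infty$. The function $u=\sqrt m$ minimizes $\cF_t[u^2]$ among real
functions of unit mass, so
\[
-4t\,\partial_\theta^2u+2u^3=Uu .
\]
Here $U$ is a trigonometric polynomial of degree one in $\theta$. By the
$L^{4/3}\to L^4$ bound behind (\ref{A}), its coefficients are $L^4$
functions of $y$ plus a constant. For almost every $y$ we thus have a
nonnegative periodic solution of a linear differential equation with bounded
coefficients. At a zero its derivative would vanish too, and then so would
the whole solution. Hence $m(y,\cdot)$ is continuous and strictly positive
for almost every $y$ with $m_0(y)>0$. At these points
$0<\av{1/m}^{-1}\le m_0$, with equality on the right only if $m$ is
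independent of $\theta$. The bounds stated in (d) follow from (c).

To identify the limit of $f_s$, drop the transverse gradient in (\ref{fs})
and apply the Cauchy-Schwarz inequality in each cell. This gives
$f_s\ge\int\av{1/m^I}^{-1}dy$. For $t>0$ the functions
$\partial_\theta\sqrt{m^I}$ are bounded in $L^2$, and by (b)
$\sqrt{m^I}\to\sqrt m$ in $L^2$. The one-dimensional inequality
$\|v\|_\infty^2\le C\|v\|_2(\|v\|_2+\|v'\|_2)$ then shows that, along a
further subsequence of any subsequence, the convergence is uniform in
$\theta$ for almost every $y$. Fatou's lemma gives
$\liminf f_s\ge\int\av{1/m}^{-1}dy$.

Conversely, take $\phi=z+\Phi(y,2z)$, with $\Phi$ smooth, compactly
supported and zero at $\theta=0$. Its cost tends to
$\int\av{m(1+2\partial_\theta\Phi)^2}dy$. Approximating
$1+2\partial_\theta\Phi=m^{-1}/\av{1/m}$ on $\{m_0>0\}$ gives the matching
upper bound. This proves (d).

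These results describe a pencil of radius of order $\lambda_LI^{-1/2}$ that
holds of order $1/I$ lattice periods. By (b), the Fourier transform of its
density satisfies $\hat n(\sqrt I\xi,2+I\zeta)\to\hat m_1(\xi,\zeta)$. Above
threshold there is therefore a Bragg peak at $2q\hat z$ of nonvanishing
height and of width $\sim qI$ along the beam. No radial structure on the
scale of $\lambda_L$ survives. For ground states this answers the question
of Ref.~\cite{kalinski}: confinement to half a wavelength is unnecessary.
Equations (\ref{gauss}) and (\ref{gain}) also place the limiting TF energy
per atom below $-0.79\,\eta I^2E_R$, compared with the Gaussian estimate
$-0.72\,\eta I^2E_R$ of Ref.~\cite{gok}. The modulation thus changes the
energy at \emph{leading order}, however weak the light.

The results concern the mean-field functional of Ref.~\cite{gok}, which
neglects multiple scattering and heating and keeps only the conservative
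force. A single running wave also exerts a nonreciprocal force
\cite{rudolph}, which that functional omits. This force cancels for two
mutually incoherent counterpropagating beams of equal intensity, as in
Ref.~\cite{ostermann}. Since (\ref{W}) is unchanged by reversing the beam,
(\ref{energy}) then applies with $I$ the total intensity. We have not
obtained a convergence rate in $I$, nor determined the order of the
transition or the value of $\sigma_c$ within (\ref{sigmac}).

In summary, at weak intensity the laser-induced forces alone select the
shape, the axis and the period of a self-bound BEC. Its ground state is a
smooth pencil for $\eta I^2$ below a universal constant $\sigma_c$, and a
supersolid pencil at every finite value above it.

\end{document}
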